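# Einstein solvmanifolds that are not isometric to extensions of nilsolitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Rossi and Segnan Dalmasso constructed standard indefinite Einstein solvmanifolds that are not of pseudo-Iwasawa type. They showed that those of dimension at most 5 are not isometric to certain extensions of nilsolitons. We prove a general obstruction to local isometry between solvmanifolds, in all dimensions and signatures. With it we determine exactly which nonunimodular rank-one Einstein extensions of a diagonal nice metric are locally isometric to a pseudo-Iwasawa solvmanifold. We then show that every nilpotent Lie algebra, after adding an abelian factor, is the nilradical of a standard Einstein solvmanifold locally isometric to no pseudo-Iwasawa one. We also give a unimodular example of dimension 6 with nonzero scalar curvature.

## 1. Introduction

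A *solvmanifold* is a simply connected solvable Lie group $S$ with a left-invariant metric of any signature. It is *standard* if its Lie algebra is an orthogonal sum $\mathfrak s=\mathfrak n\oplus\mathfrak a$ of a nilpotent ideal and an abelian subalgebra. It is *pseudo-Iwasawa* if, in addition, $\operatorname{ad}X$ is symmetric for all $X\in\mathfrak a$. The dimension of $\mathfrak a$ is arbitrary.

If a pseudo-Iwasawa solvmanifold is Einstein with constant $\lambda$, then $\mathfrak n$ is a *nilsoliton* with constant $\lambda$, meaning that $\operatorname{Ric}-\lambda I$ is a derivation [CR2]. Every Riemannian Einstein solvmanifold is isometric to a pseudo-Iwasawa one [He, La2].

Let $\mathfrak n$ be a nilpotent metric Lie algebra, $D$ a derivation and $\tau=\pm1$. We write $S_D$ for the standard solvmanifold with
$$\mathfrak s=\mathfrak n\oplus\mathbb Re_0,\qquad [e_0,x]=Dx,\qquad e_0\perp\mathfrak n,\qquad \langle e_0,e_0\rangle=\tau .$$
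A basis $(e_i)$ of $\mathfrak n$ is *nice* if each $[e_i,e_j]$ is a multiple of a basis vector and each $e_i\lrcorner\, de^j$ is a multiple of a dual basis vector. The adjoint, symmetric part and skew part of an operator $X$ are written $X^*$, $X^s$ and $X^a$. We call $X$ *normal* if $[X,X^*]=0$.

### Previous results

Conti, Rossi and Segnan Dalmasso [CRS] construct Einstein solvmanifolds $S_D$ from *nondiagonal solutions*. In these, $\mathfrak n$ has an orthonormal nice basis and $\operatorname{tr}D\ne0$. The nonzero off-diagonal entries of $D$ are indexed by a nonempty set $\mathcal A$ of pairwise disjoint ordered pairs. They list all such solutions for $3\le\dim\mathfrak n\le5$, and for $\dim\mathfrak n\le9$ under technical restrictions.

For $\dim\mathfrak n=3,4$ they prove that $S_D$ is not isometric to the extension of a nilsoliton with an orthonormal nice basis [CRS, Proposition 3.4]. They note that they have no general criterion excluding an isometry with a pseudo-Iwasawa solvmanifold. They also ask whether the case $\operatorname{tr}D=0$ gives new examples [CRS, Remark 2.3].

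The other obstructions known to us need extra geometry: a Sasaki structure [CRS2] or, more generally, a Killing spinor [CRS3].

### New results

The first theorem settles the isometry question in all dimensions, with no ansatz on the shape of $D$.

**Theorem A.** *Let $\mathfrak n$ have an orthogonal nice basis, let $D$ be any derivation with $\operatorname{tr}D\neq0$, and suppose $S_D$ is Einstein. Then $S_D$ is locally isometric to a pseudo-Iwasawa solvmanifold if and only if one of the following holds:*

*(a) $D$ is normal;*

*(b) $\mathfrak n=P\oplus\mathfrak n_0$ is an orthogonal sum of $D$-invariant ideals, with $\dim P=2$ and $D|_{\mathfrak n_0}$ skew.*

*In case (a), $D^s$ is a derivation and $S_D$ is isometric to $S_{D^s}$. In case (b), $S_D$ is isometric to the product of a 3-manifold of nonzero constant curvature and an Einstein nilmanifold, possibly a point.*

**Corollary A.** *No nondiagonal solution with $3\le\dim\mathfrak n\le9$ is locally isometric to a pseudo-Iwasawa solvmanifold. In arbitrary dimension, the only exceptions are the orthogonal products $(\mathbb R^2\rtimes\mathbb R)\oplus\mathfrak n_0$ with $\mathfrak n_0$ nilpotent and Einstein.*

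We do not enlarge the tables of [CRS]. The corollary covers all their entries, as well as the solutions omitted because of the technical restrictions.

The second theorem removes from the existence result both the bound on the dimension and the need for a nice basis. Let $\mathfrak f_4$ be the filiform Lie algebra with $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$.

**Theorem B.** *Let $\mathfrak m$ be any real nilpotent Lie algebra of dimension $m\ge1$. Let*
$$\mathfrak n=\mathfrak m\oplus\mathbb R^k\quad(k\ge m+2)\qquad\text{or}\qquad \mathfrak n=\mathfrak m\oplus\mathfrak f_4\oplus\mathbb R^k\quad(k\ge m).$$
*Then $\mathfrak n$ is the nilradical of an Einstein solvmanifold $S_D$ with $\lambda\ne0$ that is not locally isometric to any pseudo-Iwasawa solvmanifold. In the second case the metric on $\mathfrak n$ is not a nilsoliton.*

**Corollary B.** *In every dimension $\ge16$ there is a nilpotent Lie algebra that is the nilradical of a standard Einstein solvmanifold with $\lambda\neq0$, but carries no nilsoliton metric with nonzero constant, in any signature.*

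The third theorem shows that the traceless case does give new examples.

**Theorem C.** *There is a unimodular Einstein solvmanifold $S_D$ of signature $(3,3)$ with $\lambda\ne0$ that is not locally isometric to any pseudo-Iwasawa solvmanifold.*

All three rest on the following criterion, which needs no Einstein condition. Define $H\in\mathfrak s$ by $\langle H,x\rangle=\operatorname{tr}\operatorname{ad}x$, and let $R$ be the curvature tensor. Tensors are extended complex-multilinearly to $\mathfrak s_{\mathbb C}$.

**Theorem D.** *Let $S$ and $S'$ be locally isometric solvmanifolds.*

*(i) $\langle H,H\rangle=\langle H',H'\rangle$.*

*(ii) If $S'$ is pseudo-Iwasawa, there is $v\in\mathfrak s_{\mathbb C}$ orthogonal to $[\mathfrak s,\mathfrak s]$ such that*
$$\langle v,v\rangle=\langle v,H\rangle=\langle H,H\rangle,\qquad \operatorname{ad}v\text{ is normal},\qquad \nabla_vR=0 .$$

For example, suppose $\operatorname{tr}D\ne0$ and $D$ is invertible on $\mathfrak n/[\mathfrak n,\mathfrak n]$. Then $v$ must be a nonzero multiple of $e_0$. So $S_D$ can be locally isometric to a pseudo-Iwasawa solvmanifold only if $D$ is normal.

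The Riemannian theory of isometries of solvmanifolds [GW] uses compactness of the isotropy group. In its place we apply Borel's fixed point theorem to a finite-dimensional space of functions built from Killing fields.

## 2. Preliminaries

**The Einstein equation.** Put $T=\operatorname{tr}D$ and let $\operatorname{Ric}$ be the Ricci operator of $\mathfrak n$. By [CRS, Theorem 1.1], $S_D$ is Einstein with constant $\lambda$ if and only if
$$\operatorname{Ric}=\lambda I+\tau\left(TD^s-\tfrac12[D,D^*]\right),\tag{1}$$
$$\lambda=-\tau\operatorname{tr}\big((D^s)^2\big),\qquad \operatorname{tr}(D^*\operatorname{ad}x)=0\quad(x\in\mathfrak n).\tag{2}$$

**The Ricci operator.** In any basis $(x_a)$ of $\mathfrak n$, with inverse Gram matrix $(g^{ab})$, every endomorphism $A$ satisfies
$$\operatorname{tr}(\operatorname{Ric}A)=\tfrac14\sum g^{ac}g^{bd}\big\langle A[x_a,x_b]-[Ax_a,x_b]-[x_a,Ax_b],\,[x_c,x_d]\big\rangle .\tag{3}$$
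This is the moment map formula; see [CR1]. In particular, $\operatorname{tr}(\operatorname{Ric}A)=0$ for every derivation $A$.

**Nice bases.** Let $(e_i)$ be an orthonormal nice basis. Put $\epsilon_i=\langle e_i,e_i\rangle$, and let $\pi_i$ be the orthogonal projection onto $\mathbb Re_i$. Then $\operatorname{Ric}$ is diagonal: each bracket $[e_i,e_j]=\gamma e_k$ with $i<j$ contributes
$$\tfrac12\epsilon_i\epsilon_j\epsilon_k\gamma^2(\pi_k-\pi_i-\pi_j).\tag{4}$$
In a nice basis, the diagonal part of a derivation is a derivation. For both facts see [CRS, Propositions 1.2 and 1.3].

**Skew modifications** (cf. [AW]). If $A$ is a skew derivation commuting with $D$, then $S_D$ and $S_{D-A}$ are isometric. Indeed, both metrics equal $\tau\,dt^2+g_t$ on $\exp(\mathfrak n)\times\mathbb R$, where $g_t$ is the left-invariant metric $\langle e^{-tD}\cdot,e^{-tD}\cdot\rangle$.

**Pre-Einstein derivations** [Ni, Theorem 1]. Every Lie algebra has a semisimple derivation $\phi$ with real eigenvalues such that $\operatorname{tr}(\phi A)=\operatorname{tr}A$ for all derivations $A$. It is unique up to automorphism.

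**Closed vectors.** Call $v\in\mathfrak s_{\mathbb C}$ *closed* if $v\perp[\mathfrak s,\mathfrak s]$. Regard $v$ as a left-invariant field. There is then a unique homomorphism $f_v:S\to\mathbb C^*$ with $\operatorname{grad}f_v=f_v\,v$, and every smooth homomorphism $S\to\mathbb C^*$ has this form. For closed $v$ and left-invariant $x$, the Koszul formula gives
$$\nabla_xv=-(\operatorname{ad}v)^sx,\qquad \nabla_vx=(\operatorname{ad}v)^ax .\tag{5}$$
Consequently
$$\operatorname{div}v=-\langle v,H\rangle,\qquad \nabla_v(\nabla v)=-\tfrac12[\operatorname{ad}v,(\operatorname{ad}v)^*].\tag{6}$$

## 3. Proof of Theorem D

Let $d=\dim S$, and let $\mathcal K$ be the complexified space of all Killing fields of $S$, complete or not. Killing fields are analytic. Since $S$ is analytic and simply connected, every Killing field on a connected open subset extends to $S$ ([No]; see [Am] for arbitrary signature). Put
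$$\mathcal V(S)=\operatorname{span}_{\mathbb C}\{\operatorname{vol}(X_1,\dots,X_d):X_i\in\mathcal K\}.$$
This is a finite-dimensional space of analytic functions. The group $S$ acts on $\mathcal K$ and $\mathcal V(S)$ by left translations, and $\mathcal V(S)$ is a quotient of the module $\Lambda^d\mathcal K$.

Call a closed vector $v$ *admissible* if $f_{-v}\in\mathcal V(S)$. The vector $H$ is admissible. Indeed, a basis of right-invariant fields gives a nonzero multiple of $\det\operatorname{Ad}(s^{-1})=f_{-H}(s)$.

**Lemma 1 (transfer).** *Let $S,S'$ be locally isometric solvmanifolds, and let $v_1',\dots,v_k'$ be admissible for $S'$. Then there are admissible $v_1,\dots,v_k$ for $S$ with*
$$\langle v_i,v_j\rangle=\langle v'_i,v'_j\rangle,\qquad \langle v_i,H\rangle=\langle v_i',H'\rangle .$$
*If $\operatorname{ad}v_1'$ is normal and $\nabla_{v_1'}R'=0$, then $v_1$ can be chosen with the same two properties.*

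*Proof.* For nonzero $F_1,\dots,F_k\in\mathcal V(S)$, put $u_i=-\operatorname{grad}F_i/F_i$. These fields are defined on a dense open set. Consider the equations
$$\langle u_i,u_j\rangle=\langle v_i',v_j'\rangle,\qquad \operatorname{div}u_i=-\langle v_i',H'\rangle,$$
whose right-hand sides are constants. Under the extra hypothesis, add the equations $\nabla_{u_1}(\nabla u_1)=0$ and $\nabla_{u_1}R=0$.

Clear denominators by multiplying these four kinds of equations by $F_iF_j$, $F_i^2$, $F_1^4$ and $F_1$ respectively. At each point of $S$ they become multihomogeneous polynomial equations on $\mathcal V(S)^k$. So they define a Zariski closed set
$$\mathcal X\subset\mathbb P(\mathcal V(S))^k .$$
This set is $S$-invariant, because left translations are isometries.

It is also nonempty. Let $\Phi$ be an isometry from a connected open set $U\subset S$ onto an open subset of $S'$. Since local Killing fields extend, each $f_{-v_i'}\circ\Phi$ extends to an element of $\mathcal V(S)$. By (6), these extensions satisfy the cleared equations on $U$. By analyticity they satisfy them on $S$.

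The Zariski closure of the image of $S$ in $GL(\mathcal V(S))$ is a connected solvable algebraic group preserving $\mathcal X$. Borel's theorem [Bo, Theorem 10.4] says that such a group has a fixed point on any nonempty complete variety on which it acts.

At a fixed point, each $F_i$ is an eigenvector of all left translations. Hence it is a multiple of a homomorphism $f_{-v_i}$. Then $u_i=v_i$, and (6) gives the conclusion. ∎

*Proof of Theorem D(i).* Put $c_j=\langle H,H\rangle$ for odd $j$ and $c_j=\langle H',H'\rangle$ for even $j$. We claim that for every $k$ there are admissible vectors $v_1,\dots,v_k$, for $S$ if $k$ is odd and for $S'$ if $k$ is even, with
$$\operatorname{div}v_i=-c_i,\qquad \langle v_i,v_j\rangle=c_{\min(i,j)} .$$
For $k=1$ take $H$. Given $k$ such vectors, transfer them to the other group by Lemma 1. Let $v_{k+1}$ be the vector $H$ or $H'$ of that group. By (6), $\langle v_i,v_{k+1}\rangle=-\operatorname{div}v_i=c_i$ for all $i\le k+1$. This proves the claim.

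The differences $v_{i+1}-v_i$, for $1\le i<k$, are pairwise orthogonal. Their squared lengths are $c_{i+1}-c_i=\pm(c_2-c_1)$. If $c_1\neq c_2$, they are linearly independent, which is impossible for $k>d+1$. ∎

*Proof of Theorem D(ii).* The vector $H'$ is orthogonal to the nilpotent ideal $\mathfrak n'$. So $H'\in\mathfrak a'$, and $\operatorname{ad}H'$ is symmetric. By (5), $\nabla_{H'}$ annihilates every left-invariant tensor, including $R'$. Apply Lemma 1 to $H'$ and use (i). ∎

## 4. Proof of Theorem A and Corollary A

### Sufficiency

Suppose $D$ is normal. By (1) and (4), $D^s$ is diagonal. A skew operator has zero diagonal in an orthogonal basis, so $D^s$ is the diagonal part of $D$. It is therefore a derivation. Then $D^a$ is a skew derivation commuting with $D$, and $S_D$ is isometric to the pseudo-Iwasawa solvmanifold $S_{D^s}$.

In case (b), $P$ is abelian, and a skew modification replaces $D$ by $D|_P\oplus0$. So $S_D$ is isometric to the product of $P\rtimes_{D|_P}\mathbb R$ and $\exp\mathfrak n_0$. Both factors are Einstein with constant $\lambda$. The trace of (1) over $P$ gives
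$$\lambda=-\tau T^2/2\neq0 .\tag{7}$$
The extension of $P$ by $\frac T2I$ is Einstein with the same constant and signature as the first factor. Einstein 3-manifolds have constant curvature, so the two are locally isometric. Hence $S_D$ is locally isometric to the extension of $\mathfrak n$ by the symmetric derivation $\frac T2I\oplus0$.

### Necessity

Assume that $S_D$ is locally isometric to a pseudo-Iwasawa solvmanifold and that $D$ is not normal. We prove (b).

Multiply the metric by $\tau T^2$ and replace $e_0$ by $e_0/T$. Then $\tau=T=1$ and $H=e_0$. From now on everything is complexified. We write $a\otimes b$ for the operator $x\mapsto\langle b,x\rangle a$.

The terms $\mathfrak n^1=\mathfrak n$ and $\mathfrak n^{k+1}=[\mathfrak n,\mathfrak n^k]$ of the lower central series are spanned by basis vectors. So we have an orthogonal decomposition
$$\mathfrak n=\bigoplus_k W_k,\qquad W_k=\mathfrak n^k\cap(\mathfrak n^{k+1})^\perp,$$
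for which $\operatorname{Ric}$ is block diagonal.

Call an operator *triangular* if it preserves every $\mathfrak n^k$. Such an operator is the sum of a block diagonal part and a *strict part*, which maps each $\mathfrak n^k$ into $\mathfrak n^{k+1}$. The adjoint of a strict part maps $W_k$ into $\bigoplus_{j<k}W_j$. Therefore:

(∗) *If $X$ is triangular and $X^s$ is block diagonal, then the strict part of $X$ is zero.*

**Step 1: Killing fields that are eigenvectors of $S_D$.** Such a field has the form $f_XY$, where $Y=ae_0+y\ne0$ is left-invariant and $X=be_0+z$ is closed, with $y,z\in\mathfrak n$. Closedness means $z\in W_1$ and $D^*z=0$. Suppose $z\ne0$.

The Killing equation says that $\operatorname{ad}Y-Y\otimes X$ is skew on $\mathfrak s$. In components,
$$ab=0,\qquad Dy=-by-az,\qquad K:=aD+\operatorname{ad}y-y\otimes z\ \text{ is skew on }\mathfrak n .$$
The operator $K$ is triangular, so it is block diagonal by (∗). Write $y=y_1+y_2$ with $y_1\in W_1$ and $y_2\in\mathfrak n^2$.

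Suppose $a=0$. Then $K$ equals its block diagonal part $-y_1\otimes z$. A skew operator of rank at most one is zero, so $[y,x]=\langle z,x\rangle y$ for all $x\in\mathfrak n$. Since $y,z\neq0$, this contradicts nilpotency.

We may therefore take $a=1$ and $b=0$. Then
$$Dy=-z,\qquad D=K+y\otimes z-\operatorname{ad}y .\tag{8}$$
Taking traces gives $\langle y,z\rangle=1$. Since $D^*z=(\operatorname{ad}y)^*z=0$, we get $K^*z=-z$. Thus
$$Kz=z,\qquad Ky=-y-z,\qquad \langle z,z\rangle=0,\qquad\langle y,z\rangle=1 .\tag{9}$$
Also $Ky_1=-y_1-z$, so $\langle Ky_1,y_1\rangle=0$ gives $\langle y_1,y_1\rangle=-1$.

For $x\in W_1$, equation (8) gives
$$\langle Dx,x\rangle=\langle y_1,x\rangle\langle z,x\rangle .$$
Exactly one of these two linear factors is null. By unique factorization, *the line $\mathbb Cz$ is the same for all such Killing fields.*

**Step 2: the vector of Theorem D.** The proof of Theorem D(ii) gives an admissible $v=e_0+\zeta$, with $\zeta\in\mathfrak n$, such that $\operatorname{ad}v$ is normal and $\nabla_vR=0$. Since $D$ is not normal, $\zeta\ne0$.

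By admissibility, $\langle\zeta,\cdot\rangle$ is a weight of $\mathfrak n$ on $\mathcal V(S_D)$. It is therefore a sum of weights of $\mathfrak n$ on $\mathcal K$. As $\mathfrak n$ is nilpotent, each weight on $\mathcal K$ has a nonzero common eigenspace. This eigenspace is $\mathfrak s$-invariant by Lie's lemma, since $\mathfrak n$ is an ideal. By Lie's theorem it contains an eigenvector of $\mathfrak s$.

So a Killing field as in Step 1 exists, and all weights of $\mathfrak n$ on $\mathcal K$ are multiples of $\langle z,\cdot\rangle$. Fix such a field. Then $\zeta=cz$ with $c\ne0$.

Put $E=D+c\operatorname{ad}z$ on $\mathfrak n$, and $w=cDz$. For $x\in\mathfrak n$,
$$(\operatorname{ad}v)e_0=-w,\quad (\operatorname{ad}v)x=Ex,\quad (\operatorname{ad}v)^*e_0=0,\quad (\operatorname{ad}v)^*x=E^*x-\langle w,x\rangle e_0 .$$
Normality of $\operatorname{ad}v$ therefore gives
$$E^*w=0,\qquad [E,E^*]=-w\otimes w .\tag{10}$$

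**Step 3: $[y,z]=0$.** The derivation $D'=D+\operatorname{ad}y=K+y\otimes z$ satisfies $D'z=z$ and $D'y=-z$. So $h=[y,z]\in\mathfrak n^2$ satisfies $Kh=D'h=h$. We have $w=c(z-h)$ and $E^*z=0$, so (10) gives $E^*h=0$.

Suppose $h\ne0$. Let $h_k\in W_k$ be its nonzero component of largest index, so $k\ge2$ and $Kh_k=h_k$. For $x\in W_k$, equation (8) gives $Ex\in Kx+\mathfrak n^{k+1}$. Hence
$$0=\langle h,Ex\rangle=\langle h_k,Kx\rangle=-\langle h_k,x\rangle .$$
This contradicts the nondegeneracy of $W_k$. Thus $h=0$, $Dz=z$ and $w=cz$.

**Step 4: $y\in W_1$, and $u=y+z$ is central in $\mathfrak n$.** Put $Q=\operatorname{ad}u$ and $Z=\operatorname{ad}z$, acting on $\mathfrak n$. Both kill $y$ and $z$ and have image orthogonal to $z$. So both commute with $y\otimes z$. Since $D'u=0$ and $D'z=z$, it follows that
$$[K,Q]=0,\qquad [K,Z]=Z .$$

Say that an operator $X$ has *degree* $j$ if $[K,X]=jX$. Degrees add under composition. They are preserved by taking adjoints, because $K$ is skew. The vector $z'=y+\frac12z$ satisfies $Kz'=-z'$, so
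$$B=K+z'\otimes z-Q$$
has degree 0. By (8),
$$D=B+Z-\tfrac12z\otimes z,\qquad E=B+(1+c)Z-\tfrac12z\otimes z,$$
where the three terms have degrees 0, 1 and 2.

The degree 0 part of the second equation in (10) is $[B,B^*]=0$. By (1), $\operatorname{Ric}$ is then a sum of terms of degrees $0,\dots,4$, and its degree 0 part is $\lambda I+B^s$. This part is obtained from $\operatorname{Ric}$ by applying a polynomial in $[K,\cdot\,]$. Since $K$ and $\operatorname{Ric}$ are block diagonal, so is $B^s$.

The operator $B$ is triangular, with strict part $y_2\otimes z-Q$. By (∗), $Q=y_2\otimes z$. Applying this to $u$ gives $y_2=0$, and hence $Q=0$.

Let $P=\operatorname{span}(y,z)\subset W_1$, and let $P^\perp$ be its orthogonal complement in $\mathfrak n$. By (9), $P$ is nondegenerate and $K$-invariant. The operator $Z$ kills $P$ and has image in $\mathfrak n^2\subset P^\perp$. We now have
$$D=K+y\otimes z+Z .$$

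**Step 5: $Z=0$.** The operator $E$ preserves $P$ and $P^\perp$, and equals $K+(1+c)Z$ on $P^\perp$. On $P^\perp$, equation (10) reads
$$2(1+c)Z^s+(1+c)^2[Z,Z^*]=0 .$$
The two terms have degrees 1 and 2. So $Z^s=0$ if $c\neq-1$.

If $c=-1$, we use curvature. Both $v=e_0-z$ and $z$ are closed. For $x\in P^\perp$ we have $[v,x]=Kx$, and (5) gives
$$\nabla_vx=Kx,\qquad \nabla_vv=0,\qquad \nabla_vz=\tfrac12z,\qquad \nabla_xz=-Z^sx\in P^\perp .$$
Using $[K,Z^s]=Z^s$, we find
$$R(x,v)z=\nabla_x\nabla_vz-\nabla_v\nabla_xz-\nabla_{[x,v]}z=-\tfrac12Z^sx+[K,Z^s]x=\tfrac12Z^sx .$$
Therefore
$$0=(\nabla_vR)(x,v)z=\tfrac12KZ^sx-\tfrac12Z^sKx-\tfrac14Z^sx=\tfrac14Z^sx .$$

In both cases $Z^s=0$. Since $Z$ equals its strict part, (∗) gives $Z=0$.

Thus $P$ is central, $P^\perp\supset\mathfrak n^2$ is an ideal, and $D=K+y\otimes z$ preserves both and is skew on $P^\perp$. Finally, $P$ is the image of the real operator $D^s=\frac12(y\otimes z+z\otimes y)$, so it is defined over $\mathbb R$. This proves (b). ∎

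### Proof of Corollary A

Take $(i,j)\in\mathcal A$, so that $De_i=\lambda_ie_i+ae_j$ and $De_j=\lambda_je_j$ with $a\ne0$. The plane $\Pi=\operatorname{span}(e_i,e_j)$ and its orthogonal complement are $D$-invariant. The restriction $D|_\Pi$ is not normal, since $\langle[D,D^*]e_j,e_j\rangle=\pm a^2$. So if $S_D$ is locally isometric to a pseudo-Iwasawa solvmanifold, case (b) holds.

By (2) and (7), $\det(D^s|_P)=T^2/4\ne0$. Hence $P\oplus\mathfrak n_0$ is the Fitting decomposition of $D^s$, and
$$\Pi=(\Pi\cap P)\oplus(\Pi\cap\mathfrak n_0).$$
If both summands were lines, $D|_\Pi$ would be symmetric. If $\Pi\subset\mathfrak n_0$, it would be skew. So $\Pi=P$.

Thus $\mathcal A$ has one element, and $\mathfrak n_0$ is spanned by the remaining basis vectors. On $\mathfrak n_0$ the derivation $D$ is diagonal and skew, hence zero. This gives the stated product. Conversely, such a product satisfies (b).

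The algebra $\mathfrak n_0$ is nice and Einstein with $\lambda\neq0$. By [CR1], no nice nilpotent Lie algebra of dimension between 1 and 7 has such a metric. So $\dim\mathfrak n=2$ or $\dim\mathfrak n\ge10$. ∎

## 5. Proof of Theorem B and Corollary B

Take $\tau=1$. We use the following computation, which underlies [CRS, Lemma 2.1]. Suppose $D=D_0+N$, where $D_0$ is symmetric and $[D_0,N]=-TN$. Then $[D,D^*]=2TN^s+[N,N^*]$, so (1) becomes
$$\operatorname{Ric}+\tfrac12[N,N^*]=\lambda I+TD_0 .\tag{11}$$
If $N$ sends $e_i$ to $ae_j$ and kills the other vectors of an orthonormal basis, then $[N,N^*]=\epsilon_i\epsilon_ja^2(\pi_j-\pi_i)$.

We build $\mathfrak n$ as an orthogonal sum $\mathfrak q\oplus\mathfrak p$ of ideals.

**The factor $\mathfrak p$.** Let $\mathfrak p=\mathfrak m\oplus\mathfrak m^*\oplus\mathbb R^l$, with $l\ge0$ and $\mathfrak m^*\oplus\mathbb R^l$ central. Give $\mathfrak m\oplus\mathfrak m^*$ the duality pairing, for which both summands are isotropic. Add any scalar product on $\mathbb R^l$ orthogonally. This follows the idea of Riemann extensions [PW]. For earlier Ricci-flat metrics on nilpotent Lie algebras with large centre, see the references in [Co].

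The metric on $\mathfrak p$ is Ricci-flat. In an adapted basis, a term of (3) can be nonzero only if $x_c,x_d\in\mathfrak m$. Then $x_a,x_b\in\mathfrak m^*$ are central, and the term vanishes.

Let $F$ be the derivation equal to $0$, $2$ and $1$ on the three summands. Then $F^s=I$, so $F$ is normal. Also $\operatorname{tr}(F^*\operatorname{ad}x)=2\operatorname{tr}\operatorname{ad}x=0$. Put
$$r=\operatorname{tr}F=2m+l>0 .$$

**The factor $\mathfrak q$.** We give two choices of $\mathfrak q$. Each comes with a number $c>0$ and derivations $D_0,N$ such that
$$[D_0,N]=-N,\qquad \operatorname{Ric}_{\mathfrak q}+\tfrac12[N,N^*]=D_0-cI,\qquad \operatorname{tr}D_0+rc=1 .\tag{12}$$
In both cases the basis is orthonormal, and $N$ kills all basis vectors except $e_1$.

*First choice: $\mathfrak q=\mathbb R^2$.* Take signs $(+,-)$ and
$$c=\frac1{r+2},\qquad p=c+\tfrac12,\qquad D_0=\operatorname{diag}(p,p-1),\qquad Ne_1=e_2 .$$
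Both sides of the middle equation in (12) equal $\operatorname{diag}(\frac12,-\frac12)$. This block is the one found in Kaigorodov-type waves; cf. [Hv].

*Second choice: $\mathfrak q=\mathfrak f_4$.* This extends [CRS, Example 2.4]. Take signs $(-,+,-,+)$ and
$$c=\frac{18}{49+15r},\quad p=\frac{6+7c}{15},\quad \alpha=\frac{2c}3,\quad\beta=\frac{2+4c}5,\quad\kappa=\frac{6+2c}5 .$$
Set
$$[e_1,e_2]=\sqrt\alpha\,e_3,\qquad [e_1,e_3]=\sqrt\beta\,e_4,$$
$$D_0=\operatorname{diag}(p,\,p-1,\,2p-1,\,3p-1),\qquad Ne_1=\sqrt\kappa\,e_2 .$$
By (4),
$$\begin{aligned}\operatorname{Ric}_{\mathfrak q}+\tfrac12[N,N^*]&=\tfrac12\operatorname{diag}(\kappa-\alpha-\beta,\,-\alpha-\kappa,\,\alpha-\beta,\,\beta)\\&=\tfrac1{15}\operatorname{diag}(6-8c,\,-9-8c,\,-3-c,\,3+6c)=D_0-cI .\end{aligned}$$
Also $\operatorname{tr}D_0+rc=7p-3+rc=1$. So (12) holds.

**The Einstein condition.** Let $D=(D_0+N)\oplus cF$ on $\mathfrak n=\mathfrak q\oplus\mathfrak p$. As $l$ varies, this gives all the Lie algebras in the theorem. We have $T=1$, so $\mathfrak n$ is the nilradical of $\mathfrak s$.

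Equation (1) holds with $\lambda=-c$. On $\mathfrak q$ this follows from (11) and (12), and on $\mathfrak p$ it reads $0=-cI+cI$.

Multiplying (1) by $D$ and taking traces gives $0=\lambda+\operatorname{tr}((D^s)^2)$, the first condition in (2). The second condition was checked above on $\mathfrak p$. It holds on $\mathfrak q$ because $\operatorname{ad}x$ has zero diagonal and $N\mathfrak q\perp[\mathfrak q,\mathfrak q]$. So $S_D$ is Einstein with $\lambda\neq0$.

**Non-isometry.** Suppose $S_D$ is locally isometric to a pseudo-Iwasawa solvmanifold. Theorem D gives a closed vector $v=e_0+\zeta$, with $\zeta\in\mathfrak n_{\mathbb C}$, such that $\operatorname{ad}v$ is normal.

On $\mathfrak q/[\mathfrak q,\mathfrak q]$ the eigenvalues of $D$ are $p$ and $p-1$, and $0<p<1$ in both cases. Hence $\mathfrak q\subset[\mathfrak s,\mathfrak s]$ and $\zeta\in\mathfrak p_{\mathbb C}$. So $\operatorname{ad}v$ preserves $\mathfrak q_{\mathbb C}$ and its orthogonal complement, and it restricts to $D_0+N$ on $\mathfrak q_{\mathbb C}$. This operator is not normal, a contradiction.

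**The second metric is not a nilsoliton.** A diagonal derivation $(d_1,\dots,d_4)$ of $\mathfrak f_4$ satisfies $d_2-2d_3+d_4=0$. For $\operatorname{Ric}_{\mathfrak q}-\mu I$, with any $\mu$, this expression equals $\frac32(\beta-\alpha)=\frac{3+c}5\neq0$. This completes the proof of Theorem B. ∎

### Proof of Corollary B

Let $\mathfrak m$ be the 7-dimensional Lie algebra with nice basis
$$[e_1,e_i]=e_{i+1}\quad(2\le i\le6),\qquad [e_2,e_i]=e_{i+2}\quad(3\le i\le5).$$
Let $\mathfrak n=\mathfrak m\oplus\mathbb R^k$ with $k\ge9$. Theorem B applies, so it remains to exclude nilsolitons. We adapt to arbitrary metrics an obstruction used for diagonal ones in [CR3].

The diagonal derivations of $\mathfrak m$ are the multiples of $\operatorname{diag}(1,\dots,7)$. Since diagonal parts of derivations are derivations, a pre-Einstein derivation of $\mathfrak n$ is
$$\phi=\tfrac15\operatorname{diag}(1,\dots,7)\oplus I .$$

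Suppose $\operatorname{Ric}=\lambda(I-\psi)$ for some metric, with $\lambda\ne0$ and $\psi$ a derivation. By [CR2, Theorem 2.1], the semisimple part of $\psi$ is a pre-Einstein derivation. After an automorphism we may assume it equals $\phi$. Since $\psi$ is symmetric, the eigenspaces of $\phi$ are mutually orthogonal. In particular, $e_1,e_2,e_3$ are not null.

Let $A$ be the spectral projection of $\phi$ with kernel $\operatorname{span}(e_1,e_2)$. Then
$$\operatorname{tr}(\operatorname{Ric}A)=\lambda\sum_{j=3}^7\left(1-\tfrac j5\right)=0 .$$
On the other hand, $A[x,y]-[Ax,y]-[x,Ay]=(e^1\wedge e^2)(x,y)\,e_3$. So (3) gives
$$\operatorname{tr}(\operatorname{Ric}A)=\frac{\langle e_3,e_3\rangle}{2\langle e_1,e_1\rangle\langle e_2,e_2\rangle}\ne0,$$
a contradiction. ∎

## 6. Proof of Theorem C

Let $\tau=1$. Let $\mathfrak n$ have an orthonormal basis $e_1,\dots,e_5$ with signs $(+,-,-,-,+)$ and brackets
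$$[e_1,e_2]=2e_3,\qquad [e_1,e_3]=\sqrt3\,e_4,\qquad [e_2,e_3]=\sqrt3\,e_5 .$$
Put $D=D_0+N$, where
$$D_0=\sqrt{3/2}\,\operatorname{diag}(1,-1,0,1,-1),\qquad Ne_1=\sqrt5\,e_4,\qquad Ne_2=-\sqrt5\,e_5,$$
and $N$ kills $e_3,e_4,e_5$. These are commuting derivations. Since $T=0$, the group $S_D$ is unimodular. The derivation $D$ has the almost diagonal shape of [CRS], with $\mathcal A=\{(1,4),(2,5)\}$.

We have
$$\operatorname{Ric}=\tfrac12\operatorname{diag}(-7,-7,-2,3,3),\qquad [N,N^*]=\operatorname{diag}(5,5,0,-5,-5).$$
So (11) holds with $\lambda=-1$. Moreover,
$$\operatorname{tr}\big((D^s)^2\big)=\operatorname{tr}D_0^2+\tfrac12\operatorname{tr}NN^*=6-5=1 .$$
Finally, consider $\operatorname{tr}(D^*\operatorname{ad}e_j)=\sum_i\epsilon_i\langle[e_j,e_i],De_i\rangle$. For $j\ne3$ every term vanishes. For $j=3$ the sum is $\sqrt{15}-\sqrt{15}=0$. (Here the two pairs cancel, whereas [CRS] require each term to vanish.) Thus $S_D$ is Einstein with $\lambda=-1$ and signature $(3,3)$.

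Suppose $S_D$ is locally isometric to a pseudo-Iwasawa solvmanifold with Lie algebra $\mathfrak n'\oplus\mathfrak a'$. As $\lambda\ne0$, we have $1\le\dim\mathfrak n'\le6$. By Theorem D(i),
$$\operatorname{tr}\operatorname{ad}H'=\langle H',H'\rangle=0 .$$
By [CR2, Theorem 3.9], $\operatorname{Ric}_{\mathfrak n'}=-I+\operatorname{ad}H'|_{\mathfrak n'}$. If $\phi$ is a pre-Einstein derivation of $\mathfrak n'$, then
$$0=\operatorname{tr}(\operatorname{Ric}_{\mathfrak n'}\phi)=-\operatorname{tr}\phi+\operatorname{tr}\operatorname{ad}H'=-\operatorname{tr}\phi^2 .$$
Hence $\phi=0$, and every derivation of $\mathfrak n'$ is traceless. But every nilpotent Lie algebra of dimension at most 6 is a Riemannian nilsoliton [La1, Wi], and so has a derivation with positive eigenvalues. This is a contradiction. ∎
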